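\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Ovir}{\mathcal{O}^{vir}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\Sym}[2]{[\operatorname{Sym}^{#1}#2]}
\newcommand{\corr}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{Higher genus quantum $K$-theory by localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chou, Herr and Lee that reduces genus $g$ quantum $K$-theory to genus zero on a symmetric product. One torus localization replaces their analysis of boundary strata.
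\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $X$ be a smooth projective variety over $\CC$, or more generally a smooth Deligne--Mumford stack with projective coarse space. The stack $\Mbar_{g,n}(X,\beta)$ of stable maps carries a virtual structure sheaf \cite{Lee}, evaluation maps $ev_i$ and cotangent lines $\LL_i$. The \emph{quantum $K$-invariants} of $X$ are the numbers
\[
\chi\Big(\Mbar_{g,n}(X,\beta),\ \Ovir\otimes\prod_{i=1}^n ev_i^*\alpha_i\otimes\LL_i^{b_i}\Big),\qquad b_i\geq 0 .
\]
When $k$ marked points carry the same insertion, $S_k$ acts on the cohomology. The dimension of the invariant part is a \emph{permutation-equivariant} invariant. We prove the main theorem of \cite{CHL}.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro}
The permutation-equivariant genus zero quantum $K$-invariants of
\[
\Sym{g+1}{X}=[X^{g+1}/S_{g+1}]
\]
determine, by an explicit algorithm, all genus $g$ quantum $K$-invariants of $X$ with $n\geq1$.
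\end{theorem}

The geometric idea is due to M.~Kontsevich and K.~Costello \cite{Cos}, with corrections by L.~Herr and J.~Wise \cite{HW}. A general pointed curve of genus $g$ is, in exactly one way, a cover of a line of degree $g+1$ totally ramified at the point. We keep this step.

The difficulty lies in the descendants, because the cotangent lines of the two curves differ along the boundary. In \cite[\S2]{CHL} the difference is expanded as a sum over decorated boundary strata. The conversion of these strata into invariants is sketched in \cite[Remark 2.11]{CHL} and left to the reader. Evaluation classes are treated separately, through the geometry of the inertia stack.

We never compare the cotangent lines. Both kinds live on the graph space, where their generating series satisfy one bilinear identity. That identity determines a series from its polynomial part. Genus $g$ insertions can therefore be traded for genus zero insertions, namely these polynomial parts, which come from smaller symmetric products. The result is formula \eqref{eq:main}. It contains no boundary classes, handles descendants and evaluation classes together, and has the same proof for stacks as for varieties.

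The graph space identity and its use as a uniqueness principle go back to A.~Givental \cite{Giv}; see \cite{GL} for $K$-theory. Proposition \ref{prop:trade} has the shape of the wall-crossing formulas in \cite{CK,ZZ}, and its proof follows the strategy of \cite{CK}. The closest relative is D.~Nesterov's cohomological wall-crossing \cite{Nes} between $\Sym{d}{X}$ and the product of $X$ with a curve. Lemma \ref{lem:product} adapts K.~Behrend's proof of the product formula \cite{Beh}. We use no result of \cite{CHL}.

Some conventions should be noted. The hypothesis $n\geq1$ is also made in \cite{CHL}, and properness of $X$ makes the Euler characteristics finite. For a stack we use the cotangent lines of the twisted curve and the whole $K$-group of the inertia stack, of which the rigidified inertia stack used in \cite{CHL} supplies the weight zero part. Finally, as in \cite{Cos,CHL}, genus zero invariants may be taken on the open and closed substacks where discrete data of the cover are fixed. We need only one such datum, the number of constant sheets, and only in \S\ref{ss:constant}.

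\section{Genus $g$ curves as covers}

\subsection{$K$-theory}

All $K$-groups have rational coefficients. Let $Z$ be a smooth Deligne--Mumford stack with projective coarse space. Coherent sheaves and vector bundles on $Z$ have the same Grothendieck group \cite{Kre}. Write $N(Z)$ for its quotient by the kernel of the pairing $\chi(a\otimes b)$. By Riemann--Roch \cite{Toe} this pairing factors through the cohomology of the inertia stack, so $N(Z)$ is finite dimensional. Pullback, pushforward and tensor product descend to $N$ by the projection formula.

The next lemma is the $K$-theoretic form of Costello's pushforward formula \cite[Theorem 2.7]{CHLlog}.

\begin{lemma}\label{lem:push}
Let $\omega:\mathfrak K\to\mathfrak B$ be a proper morphism of Deligne--Mumford type between smooth algebraic stacks, restricting to an isomorphism of dense open substacks. Let $\mathcal B$ be a Deligne--Mumford stack of finite type with a perfect obstruction theory over $\mathfrak B$, and let $w:\mathcal K\to\mathcal B$ be the base change of $\omega$. For the pulled back obstruction theory, $w_*\Ovir_{\mathcal K}=\Ovir_{\mathcal B}$. The same holds equivariantly.
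\end{lemma}

\begin{proof}
Smooth locally on $\mathfrak B$, the coarse space of $\mathfrak K$ is proper and birational over a smooth scheme. Its singularities are quotient singularities, hence rational, so $R\omega_*\OO=\OO$. The virtual sheaves are the virtual pullbacks of $\OO_{\mathfrak K}$ and $\OO_{\mathfrak B}$, and virtual pullback commutes with proper pushforward \cite[Proposition 2.4]{Qu}. For the equivariant statement, pass to quotient stacks.
\end{proof}

\subsection{Quantum $K$-invariants of stacks}\label{ss:invariants}

Stable maps are the representable twisted stable maps of \cite{AV}. Let $IZ$ be the inertia stack, $\iota$ its inversion, and $r$ the locally constant order of the automorphism. A marking is a $\mu_r$-gerbe over the moduli stack. This gerbe carries a map $ev$ to $IZ$ and the cotangent line $\LL$ of the twisted curve. The coarse cotangent line is $L=\LL^r$.

The canonical $\mu_r$ splits $N(IZ)$ into weight spaces $N(IZ)_b$, for $b\in\ZZ/r$. We index them so that $ev^*N(IZ)_b\otimes\LL^b$ descends to the moduli stack. An \emph{insertion} for $Z$ is a finite sum
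\[
t=\sum_{b\in\ZZ}t_b\,q^{b/r},\quad t_b\in N(IZ)_b,\qquad\text{and we put}\quad t(\LL)=\sum_b ev^*t_b\otimes\LL^b .
\]
For a variety, $t(\LL)$ is just a Laurent polynomial in $L$. The insertion $1$ is the structure sheaf of the untwisted sector. We write
\[
\langle t_1,\dots,t_n\rangle_{g,\beta}=\chi\Big(\Mbar_{g,n}(X,\beta),\ \Ovir\otimes\prod t_i(\LL_i)\Big).
\]
As in \cite[\S3.2]{CHL}, an invariant may also involve any class pulled back by the total evaluation map, not only an external product.

A map from a twisted curve has \emph{no monodromy} at a marking if it kills the stabilizer there. Suppose the markings of a twisted prestable curve $C'$ are divided into kept and discarded ones. A \emph{contraction} is a map $\rho:C'\to D$ of twisted prestable curves with $R\rho_*\OO=\OO$, which sends the kept markings to the markings of $D$ and has no monodromy at the others. We use two facts.

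\begin{itemize}
\item[(C1)] Let $C'\to Z$ have no monodromy at the discarded markings. Suppose every connected component on which it is constant has $2g-2+n>0$, where $n$ counts kept markings. Then the map factors uniquely as a contraction followed by a stable map, its \emph{stabilization}. This commutes with base change, and $Z$ may be singular or vary in a family \cite[\S9.1]{AV}.
\item[(C2)] A contraction extends uniquely over any infinitesimal deformation of $C'$. Indeed, the deformation of $D$ must have structure sheaf $\rho_*\OO$, and this sheaf is flat because $R^1\rho_*\OO=0$. For the same reason, a map from $D$ extends whenever its composite with $\rho$ does.
\end{itemize}

\subsection{Symmetric products}

Put $Y_d=[X^d/S_d]$ and $I_d=IY_d$. A map $C\to Y_d$ is the same as an \'etale cover $C'\to C$ of degree $d$ with a map $C'\to X$. Its degree $\beta$ is that of $C'\to X$. Disjoint union of covers gives finite \'etale maps $I_m\times I_d\to I_{m+d}$. Pushing forward external products defines a commutative and associative product $\star$ on $\bigoplus_d N(I_d)$, as in \cite{Wang}.

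Two kinds of markings of $C$ get names.
\begin{itemize}
\item At a \emph{branch point} two sheets are exchanged, and $C'\to X$ has no monodromy above it.
\item At a \emph{sheet marking} no sheets are permuted, a point $x\in C'$ above it is chosen, and $C'\to X$ has no monodromy at the other points above it. The choice of $x$ is the finite \'etale cover pulled back from $IX\times Y_{d-1}\to I_d$.
\end{itemize}
Branch points are always unordered: if there are $k$ of them, we divide the moduli stack by $S_k$. This is the source of permutation-equivariance. The genus zero invariants that we need are the coefficients of
\[
\corr{t_1,\dots,t_\ell}_d=\sum_{k,\beta}s^kQ^\beta\,\chi\Big(\Ovir\otimes\prod t_i(\LL_i)\Big),
\]
where $\chi$ is taken on the stack of genus zero stable maps to $Y_d$ of degree $\beta$, with $\ell$ ordered markings and $k$ branch points.

\subsection{Costello's square}

Let $g\geq1$ and $d=g+1$. Let $\sigma$ be the sector of $I_d$ where the sheets are permuted cyclically and there is no monodromy in $X$. We also write $\sigma$ for its structure sheaf.

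Let $\mathcal H$ be the stack of genus zero stable maps to $Y_d$ of degree $\beta$, with $3g$ branch points, sheet markings $x_1,\dots,x_n$, and one marking in $\sigma$. A single untwisted point $p\in C'$ lies above the last marking. Hence $C'$ is connected, and it has genus $g$ by Riemann--Hurwitz. Keeping $x_1,\dots,x_n,p$ and stabilizing defines a map $w:\mathcal H\to\Mbar_{g,n+1}(X,\beta)$. In the target, the last marking is untwisted.

\begin{proposition}\label{prop:costello}
We have $w_*\Ovir=\Ovir$.
\end{proposition}

\begin{proof}
Fix the orders of the $x_i$, and let $\mathfrak M$ be the smooth stack of twisted prestable curves $(D,x_1,\dots,x_n,p)$ of genus $g$ \cite{Ols}. Following \cite{HW}, let $\mathfrak H$ parametrize diagrams $C\leftarrow C'\to D$ in which the cover has the above type, $C'\to D$ is a contraction, and the induced map $C\to[D^d/S_d]$ is stable. We apply Lemma \ref{lem:push} to
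\[
\begin{tikzcd}
\mathcal H\ar[r,"w"]\ar[d] & \Mbar_{g,n+1}(X,\beta)\ar[d]\\
\mathfrak H\ar[r,"\omega"] & \mathfrak M .
\end{tikzcd}
\]

\emph{Step 1: the square is cartesian.} Let $C'\to D$ be a contraction and $D\to X$ a stable map. By (C1), we need only see that $C\to Y_d$ is stable exactly when $C\to[D^d/S_d]$ is. Since $D\to X$ is representable, one map is representable exactly when the other is. Now take a component of $C$ with at most two special points. Each component of $C'$ above it is rational with at most two special points. Since $D\to X$ is stable, such a component is constant in $X$ exactly when it is contracted in $D$.

\emph{Step 2: $\omega$ is proper.} Stable maps $C\to[D^d/S_d]$ of the given type and degree form a stack proper and of Deligne--Mumford type over $\mathfrak M$ \cite[Theorem 1.4.1]{AV}. Stabilizing $C'\to D$ maps it to the stack of stable maps to $D$, which is separated over $\mathfrak M$. The stack $\mathfrak H$ is the pullback of the section given by the identity of $D$, and a section of a separated morphism is proper.

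\emph{Step 3: $\mathfrak H$ is smooth and the obstruction theories agree.} \'Etale covers deform uniquely with their base. By (C2), $\mathfrak H$ is therefore \'etale over the stack of marked twisted curves $C$. So $\mathfrak H$ is smooth, the locus of smooth $C$ is dense in it, and $\Ovir_{\mathcal H}$ may be computed relative to it. Pullback and pushforward identify the obstruction theories:
\[
R\Gamma(C,T_{Y_d})=R\Gamma(C',T_X)=R\Gamma(D,T_X).
\]

\emph{Step 4: $\omega$ is birational.} When $C$ is smooth, $C'$ and $D$ have the same coarse curve. The diagram then amounts to a function $f$ on that curve, up to $f\mapsto af+b$, whose only pole is $p$, of order $g+1$. The conditions on $f$ are that it have $3g$ distinct finite critical values, and that the $f(x_i)$ be distinct and not critical. This locus is irreducible, because the braid group acts transitively on the tuples of transpositions of given length and product that generate $S_d$ \cite{Klu}.

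Conversely, let $D$ be smooth and $p$ not a Weierstrass point. Then $h^0(gp)=1$ and $h^0((g+1)p)=2$. So a function with the required pole exists, is unique up to $af+b$, and varies algebraically with $(D,p)$. By Riemann's existence theorem, the functions with fewer than $3g$ finite critical values depend on fewer than $3g-2=\dim\Mbar_{g,1}$ parameters. Hence the conditions hold on a dense open substack of $\mathfrak M$. There $f$ determines the diagram up to unique isomorphism.
\end{proof}

\subsection{Forgetting the pole}

The point $p$ will carry the insertion $1$. This loses no information.

\begin{lemma}\label{lem:string}
For $g,n\geq1$, every invariant of $\Mbar_{g,n}(X,\beta)$ is a finite linear combination of invariants of the form $\langle t_1,\dots,t_m,1\rangle_{g,\beta}$.
\end{lemma}

\begin{proof}
Fix insertions $\alpha_iq^{b_i/r_i}$ with $0\leq b_i<r_i$, and put
\[
\Omega=\prod_{i=1}^n\frac{ev_i^*\alpha_i\otimes\LL_i^{b_i}}{1-z_iL_i},\qquad
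c_k=\chi\big(\Mbar_{g,n+k}(X,\beta),\Ovir\otimes\Omega\big)\in\QQ[[z_1,\dots,z_n]],
\]
where the last $k$ markings are untwisted. We must recover $c_0$ from $c_1,c_2,\dots$.

The map $\pi$ forgetting an untwisted marking is the universal curve, and it pulls back $\Ovir$ to $\Ovir$. We have $\LL_i=\pi^*\LL_i(\Sigma_i)$, where $\Sigma_i$ is the $i$th marked gerbe. The sheaf $\OO(\sum(a_ir_i+b_i)\Sigma_i)$ pushes forward to $\OO(\sum a_ix_i)$ on the coarse curve. Its image on the base is thus $V+\sum_i(L_i^{-1}+\dots+L_i^{-a_i})$, where $V=R\pi_*\OO$. Summing over the $a_i$ gives the string equation of \cite{Lee}:
\[
\pi_*\Omega=(V+u)\,\Omega,\qquad u=\sum_i\frac{z_i}{1-z_i}.
\]
The class $V$ is pulled back from $\Mbar_{g,1}$, so $c_k=\chi(\Mbar_{g,n}(X,\beta),\Ovir\otimes(V+u)^k\Omega)$. Since $N(\Mbar_{g,1})$ is finite dimensional, $P(V)=0$ in it for some nonzero polynomial $P$. Write $P(v-u)=\sum_kp_k(u)v^k$. Then $\sum_kp_k(u)c_k=0$. As $p_0(u)=P(-u)$ is a nonzero power series, we can solve for the coefficients of $c_0$ one at a time.
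\end{proof}

\section{Localization and $\psi$ classes}

\subsection{The graph space}

Fix $d\geq0$. Let $\CC^*$ act on $\PP^1$, with character $q$ on the cotangent line at $0$. The \emph{graph space} $G$ parametrizes genus zero stable maps $C\to Y_d\times\PP^1$ of degree one over $\PP^1$. We allow any degree $\beta$ and any number $k$ of branch points, with weight $s^kQ^\beta$. The other markings form a finite set $S$, and each is of one of two kinds.
\begin{itemize}
\item A \emph{base marking} is an ordinary marking of $C$. It carries an insertion $t$ for $Y_d$, and defines the class $t(\LL)$.
\item A sheet marking $x$ carries an insertion $t$ for $X$. Let $D$ be the stabilization of $C'\to X\times\PP^1$ that keeps the chosen points of the sheet markings and all points above base markings. Then $x$ defines the class $t(\LL^D_x)$, formed on $D$.
\end{itemize}
Let $\Theta_S$ be the product of these equivariant classes.

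Let $C_0\subseteq C$ be the component that dominates $\PP^1$. At a fixed point of $G$, all special points lie over $0$ and $\infty$, and $C_0\to Y_d$ is constant on coarse spaces. The coordinate of $\PP^1$ trivializes the gerbe over $0$, and restriction to that gerbe identifies the stack of such maps from $C_0$ with $I_d$. The torus acts on $I_d$ by rotating $C_0$, and a full turn is the canonical automorphism. The equivariant classes on $I_d$ are therefore exactly the insertions.

Define $G^0$ by adding one more base marking, without insertion, and requiring it to be the point $\infty$ of $C_0$. Nothing else then lies over $\infty$. Evaluation at this marking, followed by $\iota$, is an equivariant map $e:G^0\to I_d$. Put
\[
F_d(S)=\sum_{k,\beta}s^kQ^\beta\,e_*(\Ovir\otimes\Theta_S),\qquad J_d(S)=(1-q)F_d(S).
\]
Here $e_*$ is defined by the localization theorem \cite[\S5]{KS}. It says that after tensoring with $\QQ(q)$, pushforward from the fixed locus is an isomorphism of equivariant $K$-groups, and sends $\Ovir/\lambda_{-1}(\nu^\vee)$ to $\Ovir$. It requires a two-term resolution of the virtual normal bundle $\nu$, which for us is a sum of line bundles. So defined, $e_*$ is compatible with proper equivariant pushforward.

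At a fixed point, $H^1(C_0,T_{Y_d})=0$ and $H^0(C_0,T_{Y_d})$ is the tangent space of $I_d$. Hence $\nu$ comes only from deformations of the marked curve $C\to\PP^1$. There are three kinds of fixed loci in $G^0$.
\begin{itemize}
\item[(i)] Nothing lies over $0$. The contribution to $J_d$ is $(1-q)\cdot1$.
\item[(ii)] One marking lies at $0\in C_0$. Moving it is the only normal direction, and this cancels the factor $1-q$. A base marking contributes its insertion. A branch point contributes $s$ times the structure sheaf of its sector.
\item[(iii)] A tree is attached at $0\in C_0$. The fixed locus is the stack of genus zero stable maps to $Y_d$ with one extra marking, the node, whose gerbe is trivialized. Moving the node has conormal line $q$, and smoothing it has conormal line $q^{1/r}\LL$. The contribution to $J_d$ is
\begin{equation}\label{eq:tree}
s^kQ^\beta\,\iota^*ev_*\Big(\frac{\Ovir\otimes\Theta_S}{1-q^{1/r}\LL}\Big),
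\end{equation}
where $ev$ and $\LL$ are taken at the node.
\end{itemize}

Each coefficient of $J_d(S)$ is a rational function of $q^{1/r}$ with values in $N(I_d)$. Such a function is uniquely the sum of a Laurent polynomial $[\,\cdot\,]_+$ and a \emph{proper} function, one that is regular at $0$ and vanishes at $\infty$. By equivariance,
\[
\mu_d(S):=[J_d(S)]_+
\]
is an insertion for $Y_d$ with coefficients in $\QQ[[Q,s]]$.

\emph{If the torus acts trivially on $\Theta_S$, then \eqref{eq:tree} is proper.} Indeed, a power of $\LL$ descends to the projective coarse moduli space, so $(1-\LL^M)^M$ acts by zero for some $M>0$.

This applies when $S$ consists of base markings, which we denote by their insertions. Thus
\begin{equation}\label{eq:base}
\mu_d(t)=t,\qquad \mu_d(t_1,\dots,t_\ell)=0\quad(\ell\geq2).
\end{equation}
In this case, pairing the coefficient of $q^{b/r}$ in the sum of the terms \eqref{eq:tree} with $\iota^*\gamma$ gives $\corr{t_1,\dots,t_\ell,\gamma q^{b/r}}_d$. So \emph{series with only base markings are computed by the genus zero invariants of $Y_d$}.

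\subsection{Trading sheet markings for base markings}

We drop the index $d$ in this subsection. Put $(f,h)=\chi\big(I_d,f(q)\otimes\iota^*h(q^{-1})\big)$.

\begin{lemma}\label{lem:poly}
Let $x,y$ be two markings and $R$ a set of further markings, all of either kind. Then the coefficients of
\[
\sum_{R=R'\sqcup R''}\big(J(x,R'),\,J(y,R'')\big)
\]
are Laurent polynomials in $q$.
\end{lemma}

\begin{proof}
Multiply $\Ovir\otimes\Theta$ on $G$ by the pullbacks of $[\OO_0]$ and $[\OO_\infty]$ along the evaluations of $x$ and $y$ in $\PP^1$. For fixed $k$ and $\beta$ the stack $G$ is proper, so the equivariant Euler characteristic is a Laurent polynomial. We compute it by localization.

The two new factors vanish unless $x$ lies over $0$ and $y$ over $\infty$, and then they are $1-q$ and $1-q^{-1}$. A fixed map consists of its part over $0$ and its part over $\infty$, glued along $C_0$. By the gluing of twisted stable maps \cite[\S5]{AGV}, the fixed locus is a union of fiber products over $I_d$ of two fixed loci of $G^0$, the second with $0$ and $\infty$ exchanged. This identification respects obstruction theories and normal bundles. The set $R$ splits as $R'\sqcup R''$, and the branch points split into two unordered sets. The components of $C'$ above $C_0$ survive in $D$, so stabilization over $0$ is independent of stabilization over $\infty$. Hence $\Theta$ also factors, and the Euler characteristic is the displayed sum.
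\end{proof}

\begin{proposition}\label{prop:trade}
For every nonempty $S$,
\begin{equation}\label{eq:trade}
J(S)=\sum_{\{B_1,\dots,B_\ell\}}J\big(\mu(B_1),\dots,\mu(B_\ell)\big).
\end{equation}
The sum is over the partitions of $S$ into nonempty blocks, and all markings on the right are base markings.
\end{proposition}

\begin{proof}
Call the right side $\widetilde J(S)$. By \eqref{eq:base} its polynomial part is $\mu(S)$, so $J(S)-\widetilde J(S)$ is proper. We induct first on the number of sheet markings and then on $|S|$. If there are no sheet markings, \eqref{eq:trade} follows from \eqref{eq:base}.

Otherwise write $S=\{x\}\sqcup R$ with $x$ a sheet marking. Let $y$ be a new base marking with an arbitrary insertion $\gamma$. Lemma \ref{lem:poly} also holds with $\widetilde J$ in place of $J$: apply it to base markings carrying the $\mu(B_i)$, and sum over the partitions of $\{x,y\}\sqcup R$ that separate $x$ from $y$. Subtract the two versions of the lemma. By induction, $J(y,R'')=\widetilde J(y,R'')$ for all $R''$, and $J(x,R')=\widetilde J(x,R')$ for $R'\neq R$. What remains is that
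\[
\big(J(S)-\widetilde J(S),\,J(y)\big)
\]
has Laurent polynomial coefficients.

Now $J(y)=\gamma$ modulo $Q$ and $s$. If $J(S)-\widetilde J(S)$ were nonzero, a coefficient of lowest order would pair to a Laurent polynomial with every $\gamma$. It would then be a Laurent polynomial itself. Being proper, it would be zero.
\end{proof}

\subsection{Tails}

It remains to compute $\mu_d(S)$ when $S$ is a nonempty set of sheet markings. Write $F=\sum_dF_d$ and $\mu=\sum_d\mu_d$.

Say that $x\in S$ \emph{lies on a tail} if the connected component of $C'$ through $x$ has genus zero, degree zero in $X$, one point over $\infty$, and no other chosen point. This is an open and closed condition on $G^0$. Let $U_{x,m}$ be the contribution to $F_m(x)$ of the locus where the whole cover is a tail. Put $U_x=\sum_{m\geq1}U_{x,m}$, and for $A\subseteq S$ let $U_A$ be the $\star$-product of the $U_x$ with $x\in A$.

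The series $U_x$ is known from genus zero invariants of degree zero. By Riemann--Hurwitz, $U_{x,m}$ is the $s^{m-1}Q^0$ term of $F_m(x)$ on the sectors of $m$-cycles. On its fixed locus the coarse curve of $D$ is the cover of $C_0$, and $x$ is the point over $0$. Hence $t(\LL_x^D)$ is pulled back from an equivariant class $t^{(m)}$ on those sectors. For a variety and $t=\alpha q^a$, it is $\alpha\lambda^a$, where $\lambda$ is the cotangent line at $0$ of the cover $z\mapsto z^m$. Pushing forward along the choice of $x$ gives
\begin{equation}\label{eq:tail}
U_{x,m}=t^{(m)}\otimes\big(\text{the $s^{m-1}Q^0$ term of }F_m(\OO_{IX}\star\OO_{Y_{m-1}})\big),
\end{equation}
with a base marking on the right.

\begin{lemma}\label{lem:product}
The locus where every $x\in A$ lies on a tail contributes $U_A\star F(S\setminus A)$ to $F(S)$.
\end{lemma}

\begin{proof}
Take $x\in A$, and fix the number $m$ of sheets of its tail. Splitting off the tail identifies the locus where $x$ lies on such a tail with an open and closed part $\mathcal K$ of the space $G^0$ for $Y_m\times Y_{d-m}$. Every marking except the one at $\infty$ belongs to one factor and has no monodromy in the other. Project to each factor, discard the markings of the other, and stabilize. This gives
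\[
w:\mathcal K\to\mathcal B_1\times\mathcal B_2,
\]
where $\mathcal B_1$ and $\mathcal B_2$ are the spaces defining $U_{x,m}$ and $F_{d-m}(S\setminus x)$. The curve $D$ is unchanged, so $\Theta_S$ is pulled back along $w$. The map $e$ is the composite of $w$, $e\times e$ and $I_m\times I_{d-m}\to I_d$. It is enough to show that $w_*\Ovir=\Ovir$ equivariantly, for we can then split the remaining tails off $\mathcal B_2$ in turn.

Let $\mathfrak B$ parametrize pairs of marked twisted curves $C_1,C_2\to\PP^1$ as in the definition of $G^0$, with the maps to symmetric products omitted. It is smooth because $\PP^1$ is convex. Let $\mathfrak K$ parametrize in addition a stable map $C\to C_1\times_{\PP^1}C_2$ whose projections are contractions. Here $C$ carries the markings of both curves, with a common one at $\infty$. No component of $C$ lies over $\infty$, since it would be unstable.

Steps 1--3 of Proposition \ref{prop:costello} apply with the two contractions $C\to C_i$ in place of $C'\to D$. They show that $w$ is the base change of $\mathfrak K\to\mathfrak B$, that this map is proper, that $\mathfrak K$ is \'etale over the smooth stack of marked curves $C\to\PP^1$, and that the obstruction theories agree. Consider the dense locus in $\mathfrak B$ where $C_1$ and $C_2$ are smooth and their finite markings lie over distinct points. Over it, $C$ must be the root stack of $\PP^1$ at all the markings, whose order at $\infty$ is the least common multiple of the two orders. So $\mathfrak K\to\mathfrak B$ is birational, and Lemma \ref{lem:push} applies.
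\end{proof}

\begin{proposition}\label{prop:mu}
For a nonempty set $S$ of sheet markings,
\begin{equation}\label{eq:mu}
\mu(S)=\sum_{\varnothing\neq A\subseteq S}(-1)^{|A|-1}\big[(1-q)\,U_A\star F(S\setminus A)\big]_+ .
\end{equation}
\end{proposition}

\begin{proof}
Consider a fixed locus where no marking lies on a tail. It is of kind (iii), since a sheet marking on $C_0$ lies on a tail with one sheet. For $x\in S$, take the connected component through $x$ of the cover of the tree. Keep its chosen points and its attaching nodes, of which there is one for each point over $\infty$. Because $x$ is not on a tail, this curve has a stabilization as a map to $X$. That stabilization is a subcurve of $D$ over $0$, and the torus acts trivially on it. So the torus acts trivially on $\Theta_S$, and the contribution to $J(S)$ is proper.

Thus $\mu(S)$ is the polynomial part of the contribution of the locus where some marking lies on a tail. Apply inclusion--exclusion and Lemma \ref{lem:product}.
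\end{proof}

\section{Main Theorem}

Let $t_1,\dots,t_n$ be insertions for $X$, carried by a set $S=\{x_1,\dots,x_n\}$ of sheet markings.

\begin{theorem}\label{thm:main}
For $g,n\geq1$, the invariant $\langle t_1,\dots,t_n,1\rangle_{g,\beta}$ is the coefficient of $s^{3g}Q^\beta$ in
\begin{equation}\label{eq:main}
\sum_{\{B_1,\dots,B_\ell\}}\corr{\mu_{g+1}(B_1),\dots,\mu_{g+1}(B_\ell),\sigma}_{g+1},
\end{equation}
where the sum is over the partitions of $S$. The insertions $\mu_{g+1}(B_i)$ are computed recursively by \eqref{eq:trade}, \eqref{eq:tail} and \eqref{eq:mu} from the genus zero invariants of $Y_d$ for $d\leq g+1$.
\end{theorem}

\begin{proof}
Take the coefficient of $s^{3g}Q^\beta$ in \eqref{eq:trade} for $d=g+1$, and restrict it to the sector $\sigma$.

On the left, the cover is connected of genus $g$, so there are no tails. The fixed locus is the marked gerbe over $\mathcal H$ at the last marking, and $\Theta_S=w^*\prod t_i(\LL_i)$. The coefficient is therefore proper. By \eqref{eq:tree}, its Euler characteristic at $q=0$ is
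\[
\chi\Big(\mathcal H,\ \Ovir\otimes w^*\prod t_i(\LL_i)\Big)=\langle t_1,\dots,t_n,1\rangle_{g,\beta},
\]
where we used Proposition \ref{prop:costello} and the projection formula. Since the left side is proper, the polynomial part of the right side vanishes. Only terms \eqref{eq:tree} remain there, and their Euler characteristic at $q=0$ is the stated coefficient of \eqref{eq:main}.

For the recursion, note that a tail has at least one sheet. So \eqref{eq:mu} expresses $\mu_d$ through the $U_{x,m}$ with $m\leq d$, which are given by \eqref{eq:tail}, and the series $F_{d'}(B)$ with $d'<d$. If $B$ is empty, $F_{d'}(B)$ is given by invariants of $Y_{d'}$. Otherwise \eqref{eq:trade} gives it in terms of those invariants and $\mu_{d'}$. The recursion starts from $F_0(\varnothing)=1$ and $F_0(B)=0$ for $B\neq\varnothing$.
\end{proof}

Theorem \ref{thm:intro} is trivial for $g=0$. For $g\geq1$ it follows from Theorem \ref{thm:main}, Lemma \ref{lem:string}, and the lemma below.

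\subsection{Constant sheets}\label{ss:constant}

A \emph{constant sheet} is a connected component of $C'$ that maps isomorphically to $C$, has degree zero in $X$, and has no monodromy at any marking. Since $C$ has genus zero, such a sheet maps to a point of $X$. The number of constant sheets is locally constant in families.

\begin{lemma}
The genus zero invariants of $Y_d$ for $d\leq g+1$ are determined by those of $Y_{g+1}$ on the loci with a given number of constant sheets.
\end{lemma}

\begin{proof}
Fix $k$, $\beta$, a number $n\geq1$ of ordered markings, and exponents $b_i$. Let $Z_d\in N(I_d^n)$ be the pushforward of $\Ovir\otimes\prod\LL_i^{b_i}$ from the fiber product of the marked gerbes. Knowing the invariants is the same as knowing $Z_d$. Write $Z_d=\sum_cZ_d^c$ according to the number $c$ of constant sheets. These sheets are unobstructed, and removing them changes neither $C$ nor stability. Hence
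\[
Z^c_d=Z^0_{d-c}\star\Delta_c\qquad\text{in the ring}\quad \mathcal A=\bigoplus_{d_1,\dots,d_n}N(I_{d_1}\times\dots\times I_{d_n}),
\]
where $\Delta_c$ is the pushforward of $\OO$ along the diagonal $Y_c\to I_c^n$. It suffices to show that $\Delta_c$ is not a zero divisor. For then the $Z^c_{g+1}$ determine $Z^0_d$, and hence $Z_d$, for all $d\leq g+1$.

Let $a_1$ be the class of a point of $X$, and let $a_2=\dots=a_n=\OO_X$. Define $\partial_i$ on $\mathcal A$ by pulling back along $I_{d_i-1}\times X\to I_{d_i}$, multiplying by $a_i$, and pushing forward along $X$. A chosen sheet of a disjoint union lies in one part or the other, so $\partial_i$ is a derivation. The $\partial_i$ commute and are locally nilpotent. Thus $\exp(\sum y_i\partial_i)$ embeds $\mathcal A$ as a subring of $\mathcal A[y_1,\dots,y_n]$. The image of $\Delta_c$ has degree at most $c$ in each $y_i$, and the coefficient of $(y_1\cdots y_n)^c$ is $(c!)^{n-1}/(c!)^n$. A polynomial with invertible leading coefficient is not a zero divisor.
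\end{proof}

\section{An example in genus one}

Take $X$ to be a point, $g=n=1$ and $t=q^a$ with $a\geq0$. Let $\lambda$ be $q^{1/2}$ times the sign character, on the twisted sector of $BS_2$. Then $F_1(\varnothing)=1$, and \eqref{eq:tail} gives
\[
(1-q)U_{x,1}=q^a,\qquad (1-q)U_{x,2}=\frac{s\lambda^a}{1-\lambda}.
\]
By \eqref{eq:mu},
\[
\mu_2(x)=q^a\,(1\star1)-s\,(1+\lambda+\dots+\lambda^{a-1}).
\]

Let $E$ be the universal coarse double cover with three unordered branch points and the ramification point $p$. Let $\omega$ be its relative dualizing sheaf, and let $R\subset E$ be the divisor of the other three ramification points. Theorem \ref{thm:main} asserts that
\[
\chi(\Mbar_{1,2},L_1^a)=\chi\big(E,\omega(p+R)^{a}\big)-\sum_{b=0}^{a-1}\chi(R,\omega^b).
\]
This can be checked directly. Filtering by the order of the pole along $R$ shows that the right side is $\chi(E,\omega(p)^a)$. The map from $E$ to the universal elliptic curve $\Mbar_{1,2}$ contracts only a rational bridge, so it pulls $L_1$ back to $\omega(p)$ and preserves Euler characteristics.

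\end{document}
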